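\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pd}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title{Small solitons of 1D NLS with a resonant potential:\\ asymptotic stability and its failure}
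\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study small $H^1$ solutions of
$$iu_t+u_{xx}=Vu\pm|u|^{p-1}u,\qquad (t,x)\in\R\times\R,$$
when $-\pd_x^2+V$ has one negative eigenvalue. For $p\ge5$, Mizumachi proved that each of them splits into a ground state and a dispersive wave, provided that zero is not a resonance.

We determine exactly when this hypothesis is needed. In the defocusing case it can be removed, and local convergence to a ground state then holds even for all $p>1$. In the focusing case the theorem is false for every resonant potential with $(1+x^2)V\in L^1$ and every $p\ge5$: there are arbitrarily small solutions which tend to zero uniformly but keep a positive mass in $|x|\le\sqrt t/\log t$.
\end{abstract}

\section{Introduction}
This paper is about the long time behavior of small solutions of
\begin{equation}\label{NLS}
iu_t+u_{xx}=Vu+\alpha f(u),\qquad u(0)=u_0\in H^1(\R).
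\end{equation}
Here $V\in L^1(\R)$ is real, $f(u)=|u|^{p-1}u$ with $p>1$, and $\alpha=1$ (defocusing) or $\alpha=-1$ (focusing). The energy and the mass,
$$H(u)=\int\Big(|u_x|^2+V|u|^2+\frac{2\alpha}{p+1}|u|^{p+1}\Big)dx,\qquad N(u)=\int|u|^2dx,$$
are conserved. Small data give global solutions with $\sup_t\|u(t)\|_{H^1}\lesssim\|u_0\|_{H^1}$. These are unique in $L^\infty H^1$ (see \cite{Caz}), so the flow is also weakly continuous.

If $L=-\pd_x^2+V$ has one negative eigenvalue, a branch of ground states bifurcates from it. Their asymptotic stability goes back to Soffer and Weinstein \cite{SW} for localized data, and to Gustafson, Nakanishi and Tsai \cite{GNT} for data in $H^1(\R^3)$. On the line, Mizumachi \cite{Mi} proved for $p\ge5$ and continuous $V$ with $(1+x^2)V\in L^1$ that every small $H^1$ solution is asymptotically a ground state plus a linear wave. See \cite{MMS} for the delta potential and \cite{Ch} for the cubic equation with localized data. Cuccagna and Maeda \cite{CM} reached all $p>1$, with local convergence, for exponentially decaying $C^1$ potentials.

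In these one-dimensional results zero is not a resonance of $L$. This is what makes the radiation square integrable in time on compact sets, and it excludes potentials such as $-2\operatorname{sech}^2x$. The results we know that allow a resonance are of a different kind. Polneau \cite{Po}, and the work quoted there, treats localized data and operators without eigenvalues. Soffer and Stewart \cite{SS} split defocusing solutions into a free wave and a weakly localized part, but do not identify that part with a ground state.

We show that for $p\ge5$ the conclusion of \cite{Mi} holds if and only if the equation is defocusing or zero is not a resonance. We also prove the convergence statement of \cite{CM} for defocusing equations with a resonance and all $p>1$.

The reason for the dichotomy is that a ground state of amplitude $|z|$ acts on the radiation as a potential of size $|z|^{p-1}$. If $\alpha=1$, this potential is repulsive, and its sign can replace local decay. If $\alpha=-1$, it turns the resonance into a bound state of width $|z|^{1-p}$. We put some mass into that bound state and then remove the ground state by a train of incoming wave packets, so slowly that the mass is never released.

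The resulting solution is weakly localized in the sense of Tao \cite{Tao} and Liu and Soffer \cite{LS}. Soffer and Wu \cite{SWu} obtained spreading states of this kind from time dependent potentials. We know of no earlier example for \eqref{NLS}. Chen, Holmer and Shen \cite{CHS} recently used trains of radiation packets to deform a soliton of the quintic wave equation. For $p<5$ we adapt the combination of a virial identity \cite{KMM} with a smoothing estimate from \cite{CM}, together with time dependent weights as in \cite{Na} and a rigidity argument in the style of \cite{MM}.

We close with notation. We write $\la g,h\ra=\int g\bar h\,dx$, $\la x\ra=(1+x^2)^{1/2}$, $\|h\|_r=\|h\|_{L^r(\R)}$ and $L^qZ=L^q_tZ_x$. Let
$$\|h\|_X=\|\la x\ra^3h\|_2,\qquad \|h\|_Y=\|\la x\ra^{-3}h\|_2.$$
The norms of $X^1$ and $Y^1$ add the same norm of $h'$. Finally, $S=L^\infty L^2\cap L^4L^\infty$ and $S'=L^1L^2+L^{4/3}L^1$.

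\section{The main results and preliminaries}
We use the following hypotheses.
\begin{itemize}
\item[(V1)] $\la x\ra V\in L^1(\R)$.
\item[(V1$'$)] $\la x\ra^2V\in L^1(\R)$.
\item[(V2)] $L$ has exactly one negative eigenvalue, $-\mu$.
\end{itemize}
Both (V1) and (V2) are assumed throughout. Let $\phi>0$ be the normalized eigenfunction and $P_c=1-\la\cdot,\phi\ra\phi$. Zero is a \emph{resonance} if $L\psi=0$ has a bounded real solution $\psi\ne0$. Then $\la\psi,\phi\ra=0$, and $\psi$ has nonzero limits $\psi_\pm$ at $\pm\infty$, which we normalize by $\psi_+^2+\psi_-^2=1$. If there is no resonance we set $\psi=0$.

\begin{prp}\label{p:gs}
There are $\kappa>0$, a real continuous function $E$, and a $C^1$ map $z\mapsto\Phi[z]=z\phi+q[z]$, defined for small $z\in\C$, such that $q[z]\perp\phi$, $\Phi[e^{i\vartheta}z]=e^{i\vartheta}\Phi[z]$, $L\Phi+\alpha f(\Phi)=E(|z|)\Phi$ and
$$\|e^{\kappa\la x\ra}q[z]\|_{H^1}\lesssim|z|^p,\qquad \|e^{\kappa\la x\ra}\mathrm Dq[z]\|_{H^1}+|E(|z|)+\mu|\lesssim|z|^{p-1}.$$
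\end{prp}
Here $\mathrm D$ is the real differential. The proposition is the standard contraction argument for $q=-\alpha(L-E)^{-1}P_cf(z\phi+q)$; see \cite{GNT,CM}. We can now state the results.

\begin{thm}\label{t1}
Let $p\ge5$. Suppose that $\alpha=1$ or that zero is not a resonance. If $\|u_0\|_{H^1}$ is small, there are $r_+\ge0$, $\eta_+\in P_cH^1$ and a real $C^1$ function $\vartheta$ such that $r_++\|\eta_+\|_{H^1}\lesssim\|u_0\|_{H^1}$, $\dot\vartheta(t)\to E(r_+)$ and
\begin{equation}\label{res}
\lim_{t\to\infty}\|u(t)-e^{-i\vartheta(t)}\Phi[r_+]-e^{-itL}\eta_+\|_{H^1}=0.
\end{equation}
\end{thm}

\begin{thm}\label{t2}
Let $p\ge5$ and $\alpha=-1$. Assume (V1$'$) and that zero is a resonance. Then \eqref{NLS} has solutions with arbitrarily small $\|u_0\|_{H^1}$ such that
\begin{equation}\label{weak}
\lim_{t\to\infty}\|u(t)\|_\infty=0,\qquad \liminf_{t\to\infty}\int_{|x|\le\sqrt t/\log t}|u(t,x)|^2dx>0.
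\end{equation}
\end{thm}

By Lemma \ref{l:str} below and density, $e^{-itL}\eta_+$ tends to zero in $L^2(|x|\le\sqrt t/\log t)$. So \eqref{weak} excludes \eqref{res}, even with $L^2$ in place of $H^1$.

\begin{cor}
Assume (V1$'$) and $p\ge5$. All sufficiently small solutions satisfy \eqref{res} if and only if $\alpha=1$ or zero is not a resonance.
\end{cor}

\begin{thm}\label{t3}
Let $p>1$ and $\alpha=1$. Assume (V1$'$) and that zero is a resonance. If $\|u_0\|_{H^1}$ is small and $z(t)=\la u(t),\phi\ra$, then $|z(t)|$ converges and $u(t)-\Phi[z(t)]\to0$ locally uniformly as $t\to\infty$.
\end{thm}

\begin{rem}
For $p<5$ we do not describe the radiation at spatial infinity. In the focusing resonant case with $p<5$ we have a counterexample only for even $V$, as follows.

For even $V$, $\psi$ is odd and $L\ge0$ on odd functions. Minimize $\la(L+k^2)h,h\ra/\|h\|_{p+1}^2$ over odd $h$, and let $m_k$ be the infimum for $V=0$ without symmetry. The product of $\psi$ and the free soliton gives the value $(1+o(1))m_k$ as $k\to0$. Along a normalized odd sequence tending weakly to zero, the lower limit is at least $2^{(p-1)/(p+1)}m_k$. By the Brezis--Lieb lemma there is a minimizer. It yields an odd standing wave with $\|h\|_{H^1}^2\lesssim k^{(5-p)/(p-1)}$, which violates the conclusion of Theorem \ref{t3}.
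\end{rem}

For a small solution put $z=\la u,\phi\ra$ and $\eta=u-\Phi[z]\in P_cH^1$. Then
\begin{equation}\label{sys}
i\dot z=E(|z|)z+\alpha\la F,\phi\ra,\qquad i\eta_t=L\eta+\alpha P_c(F+\Gamma F),
\end{equation}
where
$$F=f(\Phi+\eta)-f(\Phi),\qquad \Gamma h=-i\,\mathrm Dq[z](-i\la h,\phi\ra).$$
Note that $\|e^{\kappa\la x\ra}\Gamma h\|_{H^1}\lesssim|z|^{p-1}|\la h,\phi\ra|$.

We separate the resonant component of a function as follows. Let $\varphi$ be the product of $\psi$ and a real function in $C_c^\infty(-1,1)$, with $\la\psi,\varphi\ra=1$; put $\varphi=0$ if $\psi=0$. Then $L\varphi$ is bounded and compactly supported. Set
$$c(h)=\la h,\varphi\ra,\qquad h^\sharp=h-c(h)\psi,\qquad \cK G(t)=i\int_0^te^{-i(t-s)L}P_cG(s)\,ds.$$

\begin{lmm}[\cite{EKMT,KT}]\label{l:str}
With or without a resonance, $\|e^{-itL}P_c\|_{L^1\to L^\infty}\lesssim|t|^{-1/2}$. Consequently $\|e^{-itL}P_ch\|_S\lesssim\|h\|_2$ and $\|\cK G\|_S\lesssim\|G\|_{S'}$.
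\end{lmm}

\begin{lmm}\label{l:sm}
For $h=P_ch$ we have
\begin{gather}
\|h\|_\infty^2\lesssim\|h\|_2\|L^{1/2}h\|_2,\qquad \|h^\sharp\|_{Y^1}\lesssim\|L^{1/2}h\|_2,\label{gn}\\
\|e^{-itL}h\|_{L^\infty_xL^2_t}\lesssim\|L^{-1/4}h\|_2,\label{sm0}\\
\|(e^{-itL}h)^\sharp\|_{L^2Y}\lesssim\|h\|_2,\qquad \|(e^{-itL}h)^\sharp\|_{L^2Y^1}\lesssim\|L^{1/4}h\|_2.\label{sm1}
\end{gather}
Moreover,
\begin{gather}
\|(\cK G)^\sharp\|_{L^2Y^1}\lesssim\|G\|_{L^2X},\qquad \|(\cK G)^\sharp\|_{L^2Y}\lesssim\|G\|_{S'},\label{sm2}\\
\Big\|L^{1/2}\int e^{itL}P_cG\,dt\Big\|_2\lesssim\|G\|_{L^2X^1}.\label{sm3}
\end{gather}
\end{lmm}

The next lemma is what lets us use the sign of $\alpha$.

\begin{lmm}\label{l:sec}
Let $G\in L^2X$ be supported in $0\le t\le T$, and put
$$\tn G^2=\|G\|_{L^2X}^2+\|\la G,\psi\ra\|_{\dot H^{-1/4}_t}^2.$$
The following bounds hold uniformly in $T$.
\begin{itemize}
\item[(a)] $\sum_j\|\int_{I_j}e^{itL}P_cG\,dt\|_2^2\lesssim\tn G^2$ for disjoint intervals $I_j$, and $\|\cK G\|_S\lesssim\tn G$.
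\item[(b)] For $0<\delta\le1$ there is $C_\delta$ with
$$\tn G^2\le C_\delta(\Re+\delta\Im)\int\la\cK G,G\ra dt+C_\delta^2\|G\|_{L^2X}^2.$$
\end{itemize}
\end{lmm}

Theorems \ref{t2} and \ref{t3} use a virial identity adapted to $\psi$. Assume (V1$'$) and a resonance. By (V2) and Sturm's theorem $\psi$ has exactly one zero, which we place at $x=0$. Put
$$\sigma=\psi'/\psi,\qquad \cD h=h'-\sigma h.$$
Then $|\sigma|\lesssim x^{-2}$ for $|x|\ge1$, and $\psi-\psi_\pm\in L^1(\R_\pm)$. Let $A\ge1$, and let $\theta$ be an integrable Lipschitz function with $0\le\theta\le1$ and $\theta=1$ on $[-A,A]$. Define
$$w=\psi^{-2}\int_0^x\theta\psi^2,\quad M=w\pd_x+\tfrac12w',\quad \cV(h)=\Im\la Mh,h\ra,\quad [h]=\|h^\sharp\|_{H^1(-A,A)}.$$
Then $|w|\lesssim\min(|x|,\|\theta\|_1)$, $w\sigma$ is bounded, and
\begin{equation}\label{M}
w'=\theta-2w\sigma,\qquad Mh=\tfrac12\theta h+w\cD h^\sharp.
\end{equation}

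\begin{lmm}\label{l:vir}
We have $\la Lh,h\ra=\int_{|x|>A}|\cD h|^2+O([h]^2)$. If $ih_t=Lh+G$ with $h\in C_tH^1$ and $G\in L^1H^1$, then $\frac12\frac d{dt}\cV(h)=\cQ(h)+\Re\la G,Mh\ra$, where
$$\cQ(h)=\int_{|x|>A}\big(w'|\cD h|^2+\tfrac12\theta'\Re(\bar h\,\cD h)\big)dx+O([h]^2).$$
The constants depend only on $V$ and $A$.
\end{lmm}

Lemmas \ref{l:sm}--\ref{l:vir} are proved in Section \ref{s:lin}.

\section{Proof of Theorem \ref{t1}}
Let $\ve=\|u_0\|_{H^1}$, so that $|z|+\|\eta\|_{H^1}\lesssim\ve$. We work on $[0,T]$. Let $\Omega=\{|\eta|\le|\Phi|\}$, $F_0=1_\Omega F$ and $F_1=F-F_0$. The monotonicity of $f$ gives
\begin{equation}\label{mon}
|F_1|\lesssim|\eta|^p,\qquad |F_0|\lesssim1_\Omega|\Phi|^{p-1}|\eta|,\qquad \Re(F_0\bar\eta)\gtrsim1_\Omega|\Phi|^{p-1}|\eta|^2.
\end{equation}
Put
$$\bM_1^2=\iint_\Omega|\Phi|^{p-1}|\eta|^2,\qquad \bM_2^2=\int|z|^{p-1}\|\eta\|_Y^2dt,\qquad \bM_3=\|\eta\|_S,$$
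and $\bD=\ve(1+\bM_3^2+\bM_3^4)$. By \eqref{sys}, $\eta=\eta_1-\cK G$ with
$$G=\alpha1_{[0,T]}(F_0+\Gamma F_0),\qquad \eta_1=e^{-itL}\eta(0)-\alpha\cK(F_1+\Gamma F_1).$$
Since $p\ge5$, we have $\|F_1+\Gamma F_1\|_{L^1L^2}\lesssim\ve\bM_3^4$ and $\|G\|_{L^2X}\lesssim\ve^2\bM_1$. Lemmas \ref{l:str}--\ref{l:sec} therefore give
\begin{equation}\label{a1}
\bM_3\lesssim\bD+\tn G,\qquad \|\eta^\sharp\|_{L^2Y}\lesssim\bD+\ve^2\bM_1.
\end{equation}
On $[-1,1]$ we have $|\Phi|\sim|z|$. Splitting $c(\eta)$ according to $\Omega$, we find $\int|z|^{p-1}|c(\eta)|^2dt\lesssim\bM_1^2+\ve^2\bM_3^4$. Hence
\begin{equation}\label{a2}
\bM_1\lesssim\bM_2\lesssim\bM_1+\bD.
\end{equation}

We claim that $\bM_1+\tn G\lesssim\bD$. If $\psi=0$, this follows from \eqref{a1}, because $\bM_1\lesssim\ve^2\|\eta^\sharp\|_{L^2Y}$ and $\tn G=\|G\|_{L^2X}$. If $\alpha=1$, we apply $\Re+\delta\Im$ to the identity
$$\int\la\eta,F_0\ra dt+\int\la\cK G,G\ra dt=\int\la\eta_1,G\ra dt-\int\la\eta,\Gamma F_0\ra dt.$$
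By \eqref{mon}, for a small fixed $\delta$ the first term contributes $\gtrsim\bM_1^2$. Lemma \ref{l:sec}(b) applies to the second term. The third is $O(\bD\tn G)$ by Lemma \ref{l:sec}(a) and Fubini's theorem, and the last is $O(\ve^4\bM_2^2)$. Thus
$$\bM_1^2+\tn G^2\lesssim\bD\tn G+\ve^4\bM_2^2,$$
and \eqref{a2} proves the claim.

Now $\bM_3\lesssim\bD$, and continuity in $T$ gives $\bM_2+\bM_3+\tn G\lesssim\ve$ for all $T$. By Lemma \ref{l:sec}(a), $\int_0^te^{isL}P_c(F_0+\Gamma F_0)ds$ has finite $2$-variation on $[0,\infty)$. So $e^{itL}\eta(t)$ has a limit $\eta_+$ in $L^2$.

To get convergence in $H^1$, write $F=f(\eta)+\tilde F$. Then $\|f(\eta)\|_{L^1H^1}\lesssim\ve\bM_3^4$ and
$$\|\tilde F\|_{X^1}\lesssim(|z|^{p-1}+|z|\|\eta\|_\infty^{p-2})\|\eta\|_{Y^1}.$$
Since $\|\eta\|_{Y^1}\lesssim\min(\ve,\|\eta\|_Y+\|\eta^\sharp\|_{Y^1})$, this yields
$$\|\tilde F\|_{L^2X^1}\lesssim\ve^2\bM_2+\ve^3\bM_3^2+\ve^4\|\eta^\sharp\|_{L^2Y^1}.$$
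By \eqref{sm1} and \eqref{sm2}, $\|\eta^\sharp\|_{L^2Y^1}\lesssim\ve+\|\tilde F\|_{L^2X}$. Hence $\tilde F\in L^2(0,\infty;X^1)$, and \eqref{sm3} shows that $L^{1/2}e^{itL}\eta(t)$ converges in $L^2$ as well.

In particular $\|\eta(t)\|_\infty\to0$. We have
\begin{equation}\label{mass}
N(u_0)=\|\Phi[z]\|_2^2+2\Re\la q[z],\eta\ra+\|\eta\|_2^2,
\end{equation}
and $\|\Phi[r]\|_2$ is strictly increasing in $r$. So $|z|$ has a limit $r_+$. If $r_+>0$, take $\vartheta=-\arg z$ for large $t$; then $\dot\vartheta\to E(r_+)$ by \eqref{sys}. If $r_+=0$, take $\vartheta=-\mu t$. \qed

\section{Proof of Theorem \ref{t2}}
The solution is built backward in time. We shall keep $|z(t)|$ close to $\varrho(t)$, where
$$a(t)=t^{-1/2}\log t,\qquad \varrho=a^{1/(p-1)}.$$
Put
$$\gamma=(p-1)^{-2}\le\tfrac1{16},\qquad \nu=\tfrac p{p+1}\gamma,\qquad t_n=n^{1/\gamma},\qquad \epsilon(t)=(\varrho(t)t^{-\gamma})^{1/p},\qquad \epsilon_n=\epsilon(t_n).$$
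Up to logarithms, $\varrho$ is $t^{-\gamma(p-1)/2}$ and $\epsilon^p$ is $t^{-\gamma(p+1)/2}$. Thus $a^{1/2}\le\varrho^2$, $\sum\epsilon_n^2<\infty$ and
\begin{equation}\label{step}
\varrho(t_n)-\varrho(t_{n+1})=\big(\tfrac{p-1}2+o(1)\big)\epsilon_n^p.
\end{equation}
We fix a small $b>0$ and then a large $n_0$. All times are at least $t_{n_0}$. The letter $T$ denotes a number comparable to the times under discussion, and $\lessapprox$ means $\lesssim$ up to a power of $\log T$.

\subsection{The wave packets}
For $g\in P_cH^1$ let
$$\mathcal J(g)=\int_\R e^{-i\mu t}\la f(e^{-itL}g),\phi\ra\,dt.$$
By Lemma \ref{l:str}, $\mathcal J$ is continuous on $P_cH^1$.

\begin{lmm}
There is $g\in P_cH^1$ with $\mathcal J(g)\neq0$, $g,Lg\in L^1$ and $\|e^{-itL}g\|_Y\lesssim\la t\ra^{-1}$.
\end{lmm}
\begin{proof}
Let $g_\lambda=P_ce^{-\lambda^2x^2}$ and $U_\lambda(s,y)=(e^{-is\lambda^{-2}L}g_\lambda)(y/\lambda)$. For $\lambda\ge1$ we have $\|U_\lambda(s)\|_2\lesssim1$ and $\|U_\lambda(s)\|_\infty\lesssim\la s\ra^{-1/2}$. So $\|f(U_\lambda(s))\|_1\lesssim\la s\ra^{-3/2}$. As $\lambda\to\infty$, $\lambda^{-2}V(\cdot/\lambda)\to0$ in $L^1$, and hence $U_\lambda(s)\to e^{is\pd_y^2}e^{-y^2}$ in $L^2$. By dominated convergence,
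$$\lambda^3\mathcal J(g_\lambda)\to\sqrt\pi\,\phi(0)\int_\R|1+4is|^{-\frac{p-1}2}\Big(1+\frac{p-1}{1-4is}\Big)^{-1/2}ds.$$
The integrand has positive real part, so $\mathcal J(g_\lambda)\ne0$ for some $\lambda$.

By continuity, $\mathcal J(g)\ne0$ for $g=\chi(L)e^{-\lambda^2x^2}$ with a suitable $\chi\in C_c^\infty(0,\infty)$. Functions of $L$ of class $C_c^\infty$ are bounded on $L^1$ \cite{JN}, so $g,Lg\in L^1$. The eigenfunctions $e_\pm$ of Section \ref{s:lin} satisfy $|\pd_ke_\pm|\lesssim\la x\ra^2$ locally uniformly in $k>0$ \cite{DT}. One integration by parts in $k$ gives the last bound.
\end{proof}

Fix this $g$, and let $B\subset\C$ be the closed disc of radius $(p/|\mathcal J(g)|)^{1/p}$ about $0$. For $m\ge n_0$ and $\omega_{n_0},\dots,\omega_m\in B$ put
$$\xi=\sum_{n=n_0}^m\xi_n,\qquad \xi_n(t)=\epsilon_n\omega_ne^{-i(t-t_n)L}g,$$
and $\xi_n=0$ for other $n$. All estimates below are uniform in $m$ and $\omega$. Since $|\la e^{-itL}g,(1+L)g\ra|\lesssim\la t\ra^{-1/2}$, Schur's test gives $\|\xi\|_{H^1}^2\lesssim\sum_{n\ge n_0}\epsilon_n^2$.

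If $t_n$ is the point of the sequence nearest to $t$, then $|t-t_j|\gtrsim\max(t,t_j)^{1-\gamma}$ for $j\ne n$. Summing over $j$, we get
\begin{equation}\label{xi1}
\|\xi_n\|_\infty\lesssim\epsilon_n\la t-t_n\ra^{-1/2},\qquad \|\xi-\xi_n\|_\infty\lesssim t^{-3/8},\qquad \|\xi-\xi_n\|_Y\lesssim t^{-7/8}.
\end{equation}
The interval $[T,2T]$ contains $O(T^\gamma)$ of the $t_n$. So on this interval
\begin{equation}\label{xi2}
\|\xi\|_{L^2L^\infty}\lesssim T^{1/8},\qquad \|\xi\|_{L^4L^\infty}^4\lesssim T^{-\gamma}.
\end{equation}

\subsection{The trapped wave}
Let $W=\frac{p+1}2\phi^{p-1}$. We consider the model equation
\begin{equation}\label{model}
iv_t=Lv-P_c\big(a(t)Wv+f(v)\big),\qquad v\in P_cH^1.
\end{equation}
It conserves $\|v\|_2$. Its energy
$$\cH=\|L^{1/2}v\|_2^2-a\la Wv,v\ra-\tfrac2{p+1}\|v\|_{p+1}^{p+1}$$
satisfies $\dot\cH=-\dot a\la Wv,v\ra$.

Let $R=t^{1/2}(\log t)^{-1/3}$ and $\chi=\chi_0(x/R)$, where $\chi_0$ is smooth, $0\le\chi_0\le1$, $\chi_0=0$ on $[-1,1]$ and $\chi_0=1$ outside $[-2,2]$. Define $\cV$ with $A=1$ and $\theta=1-\chi^2$, and put
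$$\cE(t,v)=a^{-2}\cH-\lambda\cV(v),\qquad \lambda=-\dot a/a^3\sim(\log t)^{-2}.$$
For $v=P_cv$, \eqref{gn} and Lemma \ref{l:vir} give $\|\cD v\|_{L^2(|x|>1)}\lesssim\|L^{1/2}v\|_2$. Hence $\|Mv\|_2\lesssim\|v\|_2+R\|L^{1/2}v\|_2$.

Consequently, on the set where $\|v\|_2\le1$ and $\|L^{1/2}v\|_2\le a$, we have $\lambda|\cV|\lesssim(\log t)^{-4/3}$. On that set $\cE$ is Lipschitz for the norm $\|v\|_2+a^{-1}\|L^{1/2}v\|_2$, uniformly in $t$.

For a small constant $c_0$, fixed in Lemma \ref{l:app}, let $I_s=[s-c_0a(s)^{-2},s]$.

\begin{lmm}\label{l:trap}
Let $\|v(s)\|_2\le b$, $\|L^{1/2}v(s)\|_2\le a(s)$ and $\cE(s,v(s))\le0$. Then the solution of \eqref{model} exists on $I_s$, where it satisfies
\begin{gather}
\|L^{1/2}v\|_2\lesssim ba,\qquad \|v\|_\infty\lesssim a^{1/2},\qquad \|v^\sharp\|_{L^2(I_s;Y^1)}\lesssim a^{1/4},\label{v1}\\
\cE(t,v(t))\le\cE(s,v(s))+C\int_t^s\frac{d\tau}{\tau(\log\tau)^{4/3}}+Ca^{1/14}.\label{v2}
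\end{gather}
\end{lmm}
\begin{proof}
Put $k=\|L^{1/2}v\|_2$. While $k\le a$, \eqref{gn} gives $\|v\|_\infty\lesssim a^{1/2}$, $\|v^\sharp\|_{Y^1}\lesssim a$ and $\cH\ge\frac12k^2-Cabk$. So $\cE\le b^2$ implies $k\lesssim ba$. By continuity it suffices to prove the other assertions assuming $k\le a$.

We have $\|v'\|_2^2\lesssim k^2+\|v\|_\infty^2\lesssim a$. Hence $\|f(v)\|_2\lesssim a^2$ and
$$\|L^{1/2}P_cf(v)\|_2\lesssim\|f(v)'\|_2+\|f(v)\|_\infty\lesssim a^{5/2}.$$
Then \eqref{sm1} and \eqref{sm2} give
$$\|v^\sharp\|_{L^2Y^1}\lesssim a^{1/2}+a^{3/2}|I_s|^{1/2}+a^{9/4}|I_s|\lesssim a^{1/4}.$$
Put
$$e(t)=\|v^\sharp\|_{Y^1}^2+\int_{|x|>1}|x|^{-1}|\cD v|^2dx+a^{5/2}.$$
Splitting the integral at $|x|=\ell$, we get $\int_{I_s}e\lesssim\ell^6a^{1/2}+\ell^{-1}$. For $\ell=a^{-1/14}$ this is $O(a^{1/14})$.

Since $w'=\theta+O(\la x\ra^{-1})$, Lemma \ref{l:vir} gives
$$\cQ(v)\le k^2-\tfrac12\|\chi\cD v\|_2^2+CR^{-2}+Ce.$$
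By \eqref{M}, $a\Re\la Wv,Mv\ra=\frac a2\la Wv,v\ra+O(a^{5/2})$ and $\la\phi,Mv\ra=O(a)$. In particular, dropping $P_c$ from the source in \eqref{model} changes $\dot\cV$ by $O(a^{5/2})$. As $p\ge5$,
$$\Re\la f(v),Mv\ra=\frac{p-1}{2(p+1)}\int w'|v|^{p+1}\ge\frac2{p+1}\int(1-\chi^2)|v|^{p+1}-Ca^{5/2}.$$
Also
$$\int\chi^2|v|^{p+1}\lesssim b^2\|\chi v^2\|_\infty^2\lesssim b^4(\|\chi\cD v\|_2^2+R^{-2}).$$
The time derivative of $w$ vanishes for $|x|\le R$ and is $O(R/t)$, so it contributes $O(Ra/t)$ to $\dot\cV$. For small $b$ we conclude that
$$\dot\cV\le2\cH+a\la Wv,v\ra+C(R^{-2}+Ra/t+e).$$
On the other hand,
$$\frac d{dt}(a^{-2}\cH)=\lambda(2\cH+a\la Wv,v\ra),\qquad |\dot\lambda\cV|\lesssim\lambda Ra/t.$$
Hence $\dot\cE\ge-Ct^{-1}(\log t)^{-4/3}-Ce$, which gives \eqref{v2}.
\end{proof}

\subsection{Approximation of the radiation}
Let $u$ be a small solution of \eqref{NLS}. For a constant $C_1$ chosen later, we use the hypothesis
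\begin{equation}\label{hyp}
\big||z(t)|-\varrho(t)\big|\le C_1\varrho(t)t^{-\gamma}=C_1\epsilon(t)^p.
\end{equation}
Write $\nn=\|\eta\|_\infty$. Under \eqref{hyp},
\begin{equation}\label{zdot}
|\la F,\phi\ra|\lesssim a\nn+\nn^p,\qquad |\dot z-i\mu z|\lesssim a\varrho+a\nn+\nn^p.
\end{equation}
Let $K_s=a(s)s^{\nu/2}$, and let $\Pi_s$ be the spectral projection of $L$ on $(K_s^2,\infty)$.

\begin{lmm}\label{l:app}
Let $v$ be as in Lemma \ref{l:trap} and put $d=\eta-v-\xi$. Suppose that $d(s)=\Pi_sd(s)$, that $\|d(s)\|_2\le s^{-\nu}$, and that \eqref{hyp} holds on $I=[s',s]\subset I_s$. Let $h=e^{-i(t-s)L}d(s)$ and $d_1=d-h$. Then for some $\delta=\delta(p)>0$ and large $s$ we have, on $I$,
$$\|d_1\|_S+\|d_1^\sharp\|_{L^2Y}\le s^{-\nu-\delta}.$$
\end{lmm}
\begin{proof}
By continuity we may assume $\|d_1\|_S\le s^{-\nu}$. Then $\|\nn\|_{L^4}\lesssim1$. With $F_v=f(\Phi+v)-f(\Phi)$,
$$(i\pd_t-L)d_1=-P_c\big\{\Gamma F+(F_v-f(v)-aWv)+(F-F_v)\big\},\qquad d_1(s)=0.$$
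We estimate the three sources in $S'$, using $|I|\le c_0a^{-2}$. By \eqref{zdot}, $\|\Gamma F\|_{L^{4/3}L^1}\lesssim a$.

\emph{The second source.} Taylor's formula, \eqref{hyp}, and the bounds $|v|\lesssim a^{1/2}\le\varrho^2$ and $\|v^\sharp\|_Y\lesssim a$ give
$$F_v-f(v)-aWv=\zeta(t)g_1+O_{L^1}\big((1+C_1)T^{-\gamma}a^{3/2}\big),$$
where $\zeta=|z|^{p-3}z^2\overline{c(v)}$ and $g_1=\frac{p-1}2\phi^{p-1}\psi$. The remainder is $O((1+C_1)T^{-\gamma})$ in $L^{4/3}L^1$.

The term $\zeta g_1$ oscillates. With $g_2=(L+2\mu)^{-1}P_cg_1\in L^1\cap H^1$,
$$(i\pd_t-L)(\zeta g_2)=-\zeta P_cg_1+i(\dot\zeta-2i\mu\zeta)g_2.$$
Since $\la\psi,L\varphi\ra=0$, \eqref{model} gives $|\frac d{dt}c(v)|\lesssim\|v^\sharp\|_Y+a^{3/2}\lesssim a$. By \eqref{zdot},
$$\|\dot\zeta-2i\mu\zeta\|_{L^{4/3}}\lesssim\big\|a^2+a^{3/2}\varrho^{-1}(a\nn+\nn^p)\big\|_{L^{4/3}}\lesssim a^{1/2}.$$
Moreover $|\zeta|\lesssim a^{3/2}$. So $\zeta g_1$ contributes $O(a^{1/2})$ to both norms of $d_1$.

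\emph{The third source.} With $y=\xi+h+d_1$,
$$|F-F_v|\lesssim(ae^{-\kappa|x|}+|v|^{p-1})|y|+|y|^p.$$
By \eqref{xi2}, $\||y|^p\|_{L^1L^2}\lesssim T^{-\gamma}+T^{-4\nu}$. In the remaining terms, $d_1$ contributes $O(c_0^{1/2}\|d_1\|_S)$, and $\xi$ contributes $O(a^{1/2}\|\xi\|_{L^2L^\infty})\lessapprox T^{-1/8}$. By \eqref{sm0}, $\|h\|_{L^\infty_xL^2_t}\lesssim K_s^{-1/2}s^{-\nu}$. Thus
$$\|ae^{-\kappa|x|}h\|_{L^{4/3}L^1}\lesssim(a/K_s)^{1/2}s^{-\nu}\lesssim s^{-5\nu/4}.$$

It remains to treat $|v|^{p-1}h$. Let $\varsigma=s^{-\nu/4}$, and cut $I$ into $O(1/\varsigma)$ intervals of length at most $\varsigma a^{-2}$. For $t,t'$ in the same interval, Duhamel's formula gives
$$\|v(t)-v(t')\|_2\lesssim a|t-t'|^{1/2}+a^{3/2}|t-t'|^{3/4}+a^2|t-t'|\lesssim\varsigma^{1/2}.$$
Freezing $v$ on each interval, we obtain
$$\|vh\|_{L^2L^2}^2\lesssim\varsigma^{-1}\|h\|_{L^\infty_xL^2_t}^2+\varsigma|I|^{1/2}\|h\|_{L^4L^\infty}^2\lesssim\varsigma a^{-1}s^{-2\nu}.$$
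Therefore $\||v|^{p-1}h\|_{L^1L^2}\lesssim a^{3/2}|I|^{1/2}\|vh\|_{L^2L^2}\lesssim s^{-9\nu/8}$.

Lemma \ref{l:str} and \eqref{sm2} now finish the proof, if $c_0$ is small and $\delta<\min(\nu/8,\gamma-\nu)$.
\end{proof}

We now specify the solution. Let $s_0=t_{m+1}-\log(m+1)$, $\beta_0=\int W\psi^2$ and
\begin{equation}\label{data}
u(s_0)=\Phi[\varrho(t_{m+1})]+v_0+\xi(s_0),\qquad v_0=b\sqrt{\beta_0a}\;P_c\big(\psi e^{-\beta_0a|x|}\big),
\end{equation}
with $a=a(s_0)$. Then $\|u(s_0)\|_{H^1}\lesssim b$ for large $n_0$.

Because $\psi\perp\phi$, the projection in $v_0$ changes it by only $O(a^{3/2})\phi$. Also $\la L(\psi h),\psi h\ra=\int\psi^2|h'|^2$. Hence, up to factors $1+o(1)$,
$$\|v_0\|_2^2=\tfrac12b^2,\qquad \|L^{1/2}v_0\|_2^2=\tfrac12\beta_0^2a^2b^2,\qquad a\la Wv_0,v_0\ra=\beta_0^2a^2b^2.$$
Since $v_0$ is real, $\cE(s_0,v_0)\le-\frac13\beta_0^2b^2$.

Put $s_{j+1}=\min I_{s_j}$. As long as \eqref{hyp} holds, we apply Lemmas \ref{l:trap} and \ref{l:app} on $I_{s_0},I_{s_1},\dots$, starting from $v=v_0$ and $d=0$. At time $s_{j+1}$ we have
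$$\|d\|_2\le s_j^{-\nu}+s_j^{-\nu-\delta}\le s_{j+1}^{-\nu}.$$
We then move $(1-\Pi_{s_{j+1}})d$ from $d$ to $v$. This changes $v$ by $O(s_j^{-\nu/2})$ in the norm $\|v\|_2+a^{-1}\|L^{1/2}v\|_2$.

A dyadic interval $[T,2T]$ contains $O(\log^2T)$ steps. So these changes and the errors in \eqref{v2} have a sum that tends to zero as $n_0\to\infty$. The hypotheses of both lemmas therefore persist. On every step we have \eqref{v1} and
\begin{equation}\label{all}
\cE\le-\tfrac14\beta_0^2b^2,\qquad \|d\|_S+\|d^\sharp\|_{L^2Y}\lesssim T^{-\nu},\qquad \|d\|_\infty\lesssim T^{-\nu/2}.
\end{equation}
The last bound uses $\|d\|_{H^1}\lesssim1$.

\subsection{Control of the ground state}
Let $t_n^\pm=t_n\pm\log n$ and $\tilde z_n(t)=e^{-i\mu(t-t_n)}z(t)$.

\begin{lmm}\label{l:z}
Suppose that \eqref{hyp} holds on $[t_*,s_0]$. For times in this interval the following hold as $n\to\infty$.
\begin{itemize}
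\item[(a)] The oscillation of $|z|$ on $[t_n^+,t_{n+1}^-]$ is $o(\epsilon_n^p)$.
\item[(b)] The oscillation of $\tilde z_n$ on $[t_n^-,t_n^+]$ is at most $C\epsilon_n^p$, with $C$ independent of $C_1$, and
$$\tilde z_n(t_n^+)-\tilde z_n(t_n^-)=i\epsilon_n^p\big(f(\omega_n)\mathcal J(g)+o(1)\big).$$
\end{itemize}
\end{lmm}
\begin{proof}
The interval $[t_n^-,t_{n+1}^-]$ has length $O(T^{1-\gamma})$ and meets at most two steps. On it,
\begin{equation}\label{small}
\int(\|v\|_\infty^p+\|d\|_\infty^p)\,dt\lesssim T^{1-\gamma}a^{p/2}+T^{-\nu(p+4)/2}=o(\epsilon^p),
\end{equation}
because $\nu(p+4)>\gamma(p+1)$. Together with \eqref{xi1}, this gives $\|u-\xi_n\|_{L^p(t_n^-,t_n^+;L^\infty)}=o(\epsilon_n)$. Since $\dot z=i\mu z+i\la f(u),\phi\ra$, we obtain (b).

For (a), put $c=c(\eta)$ and $r=\|\eta^\sharp\|_Y\lesssim\nn$. We have $T^{-\nu}=o(\epsilon)$ and $p\nu>(p-1)\gamma$. So on $[t_n^+,t_{n+1}^-]$, the estimates \eqref{xi1}, \eqref{v1}, \eqref{all} and \eqref{small} give
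\begin{equation}\label{gap}
|c|=o(\epsilon),\quad \nn^p\lesssim\varrho,\quad \int\nn^p=o(\epsilon^p),\quad \int\nn^2\lessapprox T^{1/2-\gamma},\quad \int r^2\lesssim\epsilon^2.
\end{equation}

We correct $|z|^2$ by a normal form. For $Z,U\in\C$ let
\begin{align*}
\Theta(Z,U)&=\Im\big((f(Z+U)-f(Z))\bar U\big),\\
\Psi(Z,U)&=\tfrac1{p+1}(|Z+U|^{p+1}-|Z|^{p+1}-|U|^{p+1})-\Re(f(Z)\bar U).
\end{align*}
Then $\frac d{d\vartheta}\Psi(e^{i\vartheta}Z,U)|_{\vartheta=0}=-\Theta(Z,U)$ and $\Psi(Z,0)=0$. Moreover,
$$|\pd_U\Theta|+|\pd_U\Psi|\lesssim|Z|^{p-1}|U|+|Z||U|^{p-1},\qquad |\pd_Z\Psi|\lesssim|Z|^{p-2}|U|^2+|U|^p.$$
Define
$$\mathcal N=\|\Phi\|_2^2+2\Re\la q,\eta\ra+\frac2\mu\int\Psi(\Phi,c\psi)\,dx.$$
By \eqref{gap}, $\mathcal N=|z|^2+o(\varrho\epsilon^p)$.

By \eqref{mass} and \eqref{sys}, the first two terms of $\mathcal N$ have derivative $2\int\Theta(\Phi,\eta)dx+2\Im\la\Gamma F,\eta\ra$. In the derivative of the third term, the part $i\mu z$ of $\dot z$ produces $-2\int\Theta(\Phi,c\psi)dx$. Also $|\dot c|\lesssim r+a\nn+\nn^p$. With \eqref{zdot} and $\nn^p\lesssim\varrho$, we get
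\begin{align*}
|\dot{\mathcal N}|&\lesssim(a\nn+\varrho\nn^{p-1})(r+a\nn+\nn^p)+(\varrho^{p-2}\nn^2+\nn^p)(a\varrho+a\nn+\nn^p)\\
&\lesssim a\nn r+a^2\nn^2+\varrho\nn^p.
\end{align*}
As $a\le\varrho^2a^{1/2}$, \eqref{gap} yields
$$\int(a\nn r+a^2\nn^2)\,dt\lessapprox\varrho^2\big(T^{-\gamma/2}\epsilon+T^{-1/4-\gamma}\big)\lessapprox\varrho^2T^{-\gamma-\gamma/(2p)}.$$
Since $\varrho\epsilon^p\sim\varrho^2T^{-\gamma}$, we conclude that $\int|\dot{\mathcal N}|=o(\varrho\epsilon^p)$. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The map $f$ is a homeomorphism of $\C$. So there are continuous maps $\Omega_n:\C\to B$ such that
$$i\epsilon_n^p\mathcal J(g)f(\Omega_n(Z))=Z-\varrho(t_n)Z/|Z|\qquad\text{if }\big||Z|-\varrho(t_n)\big|\le p\,\epsilon_n^p.$$
The solution with data \eqref{data} is global and depends continuously on $\omega$. By Brouwer's theorem we can choose $\omega$ so that
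$$\omega_n=\Omega_n(\tilde z_n(t_n^+))\qquad(n_0\le n\le m).$$

Suppose that \eqref{hyp} holds on $[t_*,s_0]$. We go down in $n$, starting from $|z(t_{m+1}^-)|=\varrho(t_{m+1})$. If $|z(t_{n+1}^-)|=\varrho(t_{n+1})+o(\epsilon_n^p)$, then Lemma \ref{l:z}(a) and \eqref{step} give $||z(t_n^+)|-\varrho(t_n)|\le p\,\epsilon_n^p$. By Lemma \ref{l:z}(b) and the choice of $\omega_n$,
$$|z(t_n^-)|=\varrho(t_n)+o(\epsilon_n^p).$$
The last error is the one in Lemma \ref{l:z}(b) alone, so the errors do not accumulate. Thus $||z|-\varrho|\le C_2\epsilon^p$ on $[t_*,s_0]$, with $C_2$ independent of $C_1$ once $n_0$ is large. We take $C_1=2C_2$. By continuity, \eqref{hyp} and \eqref{all} hold on all of $[t_{n_0},s_0]$.

It follows that $\|u(t)\|_\infty\lesssim t^{-\nu/2}$ there. By \eqref{all}, $\cH\le-\frac15\beta_0^2b^2a^2$. For small $b$ the first term of $\cH$ dominates the last, so $\la Wv,v\ra\gtrsim b^2a$. As $\|v^\sharp\|_{Y^1}\lesssim a$, this means $|c(v)|\gtrsim ba^{1/2}$.

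For $|x|\ge1$ we have $(v/\psi)'=\cD v/\psi$. Hence $|v/\psi-c(v)|\lesssim a+|x|^{1/2}ba$, and so $\|v\|_{L^2(|x|\le1/a)}\gtrsim b$. The norm of $\Phi+d+\xi$ in the same space is $O(\varrho+t^{-\nu}+\epsilon+a^{-1/2}t^{-3/8})$, which is $o(1)$. Therefore
$$\|u(t)\|_{L^2(|x|\le1/a(t))}\gtrsim b\qquad(t_{n_0}\le t\le s_0).$$
Finally, let $m\to\infty$ along a subsequence on which $u(0)$ converges weakly in $H^1$. The solutions then converge locally uniformly. Their limit satisfies \eqref{weak} and has $H^1$ norm $O(b)$.
\end{proof}

\section{Proof of Theorem \ref{t3}}
Let $\ve=\|u_0\|_{H^1}$ and $c=c(\eta)$. We fix a large $A$, and for $R\ge A$ we take
$$\theta=\big(1+(|x|-A)_+/R\big)^{-2}.$$
Put $\cI_R=\cV(\eta)/R$, which is bounded, and
$$\Lambda=(|z|+|c|)^{p-1}|c|^2,\qquad \cG_R=\Lambda+[\eta]^2+\int_{|x|>A}\theta|\cD\eta|^2.$$
Integrating $(\eta^\sharp/\psi)'$ gives $|\eta^\sharp(x)|^2\lesssim\la x\ra^3\cG_R$. Moreover, for some $\kappa'>0$,
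\begin{equation}\label{pt}
\begin{gathered}
(|z|+|\eta|)^{p-1}|\eta|(|\eta|+|c|)\lesssim\Lambda+\ve^{p-1}|\eta^\sharp|^2,\\
|F-f(\eta)|\lesssim e^{-\kappa'|x|}(|z|+|\eta|)^{p-1}|\eta|.
\end{gathered}
\end{equation}
Hence, for every fixed $\kappa''>0$,
\begin{equation}\label{loc}
\|e^{-\kappa''|x|}F\|_2^2\lesssim\ve^{p-1}\cG_R,\qquad \|e^{-\kappa''|x|}w\cD\eta^\sharp\|_2^2+|c\la F,\phi\ra|+\Big|\frac d{dt}\|\eta\|_2^2\Big|\lesssim\cG_R.
\end{equation}

The following estimate takes the place of Kato smoothing. It is proved in Section \ref{s:lin}.

\begin{lmm}\label{l:obs}
For every $\delta>0$ there is $B\ge1$ such that, for all $\tau\in\R$ and $h\in P_cD(L)$,
$$[h]\le\delta\|e^{-|x|/B}\cD h\|_{L^2(|x|>A)}+B\|e^{-|x|/B}(L-\tau)h\|_2.$$
\end{lmm}

\begin{lmm}\label{l:main}
There are $R_*,c_1,C>0$ such that the following holds for small $\ve$. If $t_2\ge t_1+2$, $J=[t_1,t_1+1]\cup[t_2-1,t_2]$, and $R(t)\ge R_*$ is Lipschitz, then
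$$c_1\int_{t_1}^{t_2}\frac{\cG_R}Rdt\le\cI_R\Big|_{t_1}^{t_2}+C\int_{t_1}^{t_2}\Big(\frac{\min(R|c|^2,1)}{R^3}+\frac{\dot R^2}R+\frac{|\dot R|}{R^2}\Big)dt+C\int_J\frac{\|\eta\|_{Y^1}^2}Rdt.$$
\end{lmm}
\begin{proof}
First let $R$ be constant. For $|x|>A$ we have $|w\sigma|\lesssim\theta/A$. So for large $A$ we have $w'\ge0.9\,\theta$ there, and $\psi/\psi_\pm$ is close to $1$.

Put $y=R+|x|-A$, so that $|\theta'|=2\theta/y$ for $|x|>A$. For $h=\eta/\psi$, Hardy's inequality on each of the two half lines reads
$$\|\theta^{1/2}(h-h(\pm A))/y\|_2\le\tfrac23\|\theta^{1/2}h'\|_2.$$
Alternatively, $\|\theta^{1/2}\eta/y\|_2\le1/R$. Using either bound in Lemma \ref{l:vir}, we get
$$\cQ(\eta)\ge\frac1{10}\int_{|x|>A}\theta|\cD\eta|^2-C[\eta]^2-C\min(|c|^2/R,R^{-2}).$$

Let $\chi$ be a compactly supported cutoff with $0\le\chi\le1$, $\chi=1$ on $[-A,A]$ and $|x\chi'|$ small. Take $R_*$ so large that $\theta\ge\frac14$ on its support. Write
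$$F=\chi F+(1-\chi)f(\eta)+(1-\chi)(F-f(\eta)).$$
We have
\begin{gather*}
\Re\la\chi F,\theta\eta\ra\gtrsim\int\chi\theta(|\Phi|+|\eta|)^{p-1}|\eta|^2\gtrsim\Lambda+\int\chi\theta|\eta|^{p+1},\\
\Re\la(1-\chi)f(\eta),M\eta\ra=\int\Big(\frac{p-1}{2(p+1)}(1-\chi)w'+\frac{\chi'w}{p+1}\Big)|\eta|^{p+1},
\end{gather*}
with constants independent of $A$ in the first line. The term with $\chi'w$ is absorbed by the other two integrals of $|\eta|^{p+1}$. By \eqref{M}, \eqref{pt} and \eqref{loc}, the rest of $\Re\la F,M\eta\ra$ is at most $Ce^{-\kappa'A}\Lambda+C_A\ve^{(p-1)/2}\cG_R$ in absolute value.

Since $\la\phi,M\eta\ra=O(|c|/R+\cG_R^{1/2})$, the terms $-\la F,\phi\ra\phi$ and $\Gamma F$ in \eqref{sys} contribute $O((R^{-1}+\ve^{(p-1)/2})\cG_R)$. Altogether, for some $c_2>0$,
$$\dot\cV\ge c_2\cG_R-C[\eta]^2-C\min(|c|^2/R,R^{-2}).$$

A direct computation, using $\psi-\psi_\pm\in L^1(\R_\pm)$, gives
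$$|\pd_R(w/R)|\lesssim R^{-1}\theta^{1/2}1_{|x|>A}+R^{-2}.$$
So a variable $R$ adds $O(|\dot R|R^{-1}\cG_R^{1/2}+|\dot R|R^{-2})$ to $\dot\cI_R$, which is acceptable by the Cauchy--Schwarz inequality.

It remains to bound $\int[\eta]^2/R$. Let $\varpi(t)$ be $R^{-1/2}$ times a trapezoidal function supported in $[t_1,t_2]$ and equal to $1$ on $[t_1,t_2]\setminus J$. We apply Lemma \ref{l:obs} to the Fourier transform in time of $\varpi\eta$, which solves
$$(i\pd_t-L)(\varpi\eta)=\varpi P_c(F+\Gamma F)+i\dot\varpi\eta.$$
If $R_*\ge B$, then $e^{-2|x|/B}\le\theta$. Plancherel's theorem and \eqref{loc} give
$$\int_{t_1}^{t_2}\frac{[\eta]^2}R\le(2\delta^2+C_B\ve^{p-1})\int_{t_1}^{t_2}\frac{\cG_R}R+C_B\int_{t_1}^{t_2}\frac{\dot R^2}{R^3}+C_B\int_J\frac{\|\eta\|_{Y^1}^2}R.$$
We choose $\delta$, then $R_*$, then $\ve$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
\emph{Step 1: almost monotonicity.} Take $R(t)^2=R_0^2+\min(t-t_1,t_2-t)$ with $R_0\ge R_*$. The error terms in Lemma \ref{l:main} are then $O(1/R_0)$, whatever $t_2-t_1$ is. In particular $\cI_{R_0}(t_2)\ge\cI_{R_0}(t_1)-C/R_0$, so that
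\begin{equation}\label{osc}
\limsup_{t\to\infty}\cI_{R_0}-\liminf_{t\to\infty}\cI_{R_0}\le C/R_0.
\end{equation}
We insert \eqref{osc} in the same inequality with $t_2=t_1+R_0^2$. This gives
\begin{equation}\label{unif}
\limsup_{t\to\infty}\int_t^{t+R_0^2}\cG_{R_0}\le C\qquad\text{for all }R_0\ge R_*.
\end{equation}

\emph{Step 2: rigidity.} Let $\tilde u=\Phi[\tilde z]+\tilde\eta$ be a weak limit of $u(\tau_n+\cdot)$ with $\tau_n\to\infty$. Let $\cG_\infty$ be the functional $\cG_R$ of $\tilde u$ with $\theta=1$. By \eqref{unif} and Fatou's lemma, $\int_\R\cG_\infty<\infty$. By Lemma \ref{l:vir}, $\|L^{1/2}\tilde\eta\|_2^2\lesssim\cG_\infty$. By \eqref{loc}, $\|\tilde\eta(t)\|_2^2$ has a limit $m_+$ as $t\to\infty$.

Suppose that $m_+>0$. The mass of $\tilde\eta$, smoothly cut off to $|x|\lesssim\ell$, has time derivative $O(\ell^{-1}\cG_\infty^{1/2}+\cG_\infty)$. Choose $t_0$ so that $\int_{t_0}^\infty\cG_\infty$ is small, and integrate over $[t_0,t]$ with $\ell=\sqrt t$. We find that for large $t$ a mass at least $m_+/2$ lies in $|x|\lesssim\sqrt t$. By \eqref{gn},
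$$m_+\lesssim\sqrt t\,\|\tilde\eta\|_\infty^2\lesssim(t\,\cG_\infty)^{1/2}.$$
This contradicts the integrability of $\cG_\infty$.

Thus $m_+=0$, and $\tilde\eta\to0$ in $H^1$ along a sequence of times. So $\tilde u$ has the mass and the energy of some $\Phi=\Phi[r]$. If $r=0$, then $\tilde u=0$. Otherwise, with $E=E(r)$,
$$0=\la(L+|\Phi|^{p-1}-E)\tilde u,\tilde u\ra+\int\Big(\frac{2|\tilde u|^{p+1}}{p+1}-|\Phi|^{p-1}|\tilde u|^2+\frac{p-1}{p+1}|\Phi|^{p+1}\Big)dx.$$
The integrand is nonnegative by Young's inequality. By (V2), $E$ is the only negative eigenvalue of $L+|\Phi|^{p-1}$, so the first term is nonnegative too, and it vanishes only on $\C\Phi$. Hence $\tilde\eta=0$.

We have shown that $\eta(t)\to0$ weakly in $H^1$, and therefore locally uniformly. Moreover,
\begin{equation}\label{ends}
\int_t^{t+1}\|\eta\|_{Y^1}^2\to0.
\end{equation}
Indeed, the part of $\eta$ with $L>K$ contributes $O(K^{-1/2})$ by \eqref{sm1} and Duhamel's formula. The other part tends to zero because $D(L)$ embeds compactly in $Y^1$.

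\emph{Step 3: convergence of $|z|$.} Let $P_\pm=\pm\Im\int_{\R_\pm}\bar\eta\eta'$. By Step 2,
$$\cI_R=\ell_+P_++\ell_-P_-+o(1)\qquad(t\to\infty),$$
where $\pm\ell_\pm$ are the limits of $w/R$ at $\pm\infty$. They satisfy $\ell_\pm\to1$ as $R\to\infty$. So \eqref{osc} shows that $P_++P_-$ converges. The proof of \eqref{osc} is unchanged if $R$ is replaced by $2R$ in the definition of $\theta$ for $x<0$. Thus $P_++2P_-$ converges too. Hence $\cI_R$ converges for every $R$.

Suppose that $|z|$ has no limit. By \eqref{mass} there are $r_0,\delta_0>0$ and arbitrarily late intervals $[t_1,t_2]$ on which $|z|\ge r_0$ and $\|\eta\|_2^2$ changes by at least $\delta_0$. Their length tends to infinity, since $\frac d{dt}|z|\to0$ on them.

On these intervals $|c|^2\le r_0^{1-p}\cG_R$. For a large constant $R$, the term containing $|c|^2$ in Lemma \ref{l:main} is therefore absorbed by the left side. The convergence of $\cI_R$ and \eqref{ends} then give $\int_{t_1}^{t_2}\cG_R\to0$. This contradicts \eqref{loc}.
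\end{proof}

\section{Linear estimates}\label{s:lin}
\subsection{The resolvent near zero}
We recall from \cite{DT,EKMT} the Jost solutions $f_\pm=e^{\pm ikx}m_\pm$ of $Lf=k^2f$, for $\Im k\ge0$. They and their $x$-derivatives are continuous in $k$. Uniformly in $k$, we have $|m_\pm|\lesssim\la x\ra$ and $|m_\pm'|\lesssim1$. For $\pm x\ge0$ we have
$$|m_\pm|\lesssim1,\qquad |m_\pm'|\lesssim\int_{|y|\ge|x|}|V|,$$
and the last function is integrable by (V1).

The Wronskian $\mathcal W=f_-f_+'-f_-'f_+$ behaves like $2ik$ at infinity. It vanishes only at $i\sqrt\mu$ and, in the resonant case, at $0$. The kernel of $(L-k^2)^{-1}$ is
$$-f_-(\min(x,y))f_+(\max(x,y))/\mathcal W.$$
For $k>0$, the transmission coefficient $2ik/\mathcal W$ has modulus at most one. The functions $e_\pm=(2\pi)^{-1/2}2ik\,\mathcal W^{-1}f_\pm$ are uniformly bounded. The map $h\mapsto\la h,e_\pm(\cdot,k)\ra$ is unitary from $P_cL^2$ onto $L^2(\R_+)^2$ and turns $L$ into $k^2$.

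Let $\mathcal R(\tau)=(L-\tau)^{-1}P_c$ for $\Im\tau\ge0$, $\tau\ne0$, where real $\tau$ means the boundary value.

\begin{lmm}\label{l:res}
There is a function $\beta$ with $|\beta|\lesssim|\tau|^{-1/2}$ and $\beta(\tau)=i\tau^{-1/2}(1+o(1))$ as $\tau\to0$, such that $\mathcal R(\tau)-\beta(\tau)\la\cdot,\psi\ra\psi$ is uniformly bounded from $X$ to $Y^1$. Moreover, $\|e_\pm^\sharp\|_{Y^1}\lesssim k$ for all $k>0$.
\end{lmm}
\begin{proof}
Let $k=\sqrt\tau$. Near $\tau=-\mu$ the operator $\mathcal R(\tau)$ is bounded from $L^2$ to $H^1$. Elsewhere, the kernel of the resolvent and its $x$-derivative are $O(\la k\ra\la x\ra\la y\ra/|\mathcal W|)$. So only small $k$ in the resonant case needs an argument. The expansion of $\mathcal W$ obtained below is due to Klaus \cite{Kl}.

We integrate $(\psi f_+'-\psi'f_+)'=-k^2\psi f_+$ over $\R_+$ and integrate by parts. This gives
$$B_+:=(\psi f_+'-\psi'f_+)(0)=ik\Big(\psi(0)m_+(0,k)+\int_0^\infty e^{ikx}(\psi m_+)'dx\Big).$$
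By dominated convergence, $B_+=ik\psi_+(1+o(1))$. In the same way $B_-=-ik\psi_-(1+o(1))$.

Let $\tilde\psi=O(\la x\ra)$ solve $L\tilde\psi=0$ with $\psi\tilde\psi'-\psi'\tilde\psi=1$. Then
$$f_\pm=A_\pm\psi+B_\pm\tilde\psi+k^2\int_0^x\big(\psi(x)\tilde\psi(y)-\tilde\psi(x)\psi(y)\big)f_\pm(y)dy,$$
where $A_\pm\to1/\psi_\pm$. Hence
$$\mathcal W=A_-B_+-A_+B_-=\frac{ik(1+o(1))}{\psi_+\psi_-}.$$
Also, $f_\pm-A_\pm\psi$ and its derivative are $O(|k|\la x\ra^2)$ when $|k|\la x\ra\le1$. For real $k$ this bound holds for all $x$, which proves the claim about $e_\pm$.

Put $\beta=-A_+A_-/\mathcal W$ for small $k$, and $\beta=0$ otherwise. If $|k|\max(\la x\ra,\la y\ra)\le1$, the kernel differs from $\beta\psi(x)\psi(y)$ by $O(\la x\ra^2\la y\ra^2)$, and so does its $x$-derivative. In the opposite case, both expressions separately obey this bound.
\end{proof}

\subsection{Proof of Lemmas \ref{l:sm}, \ref{l:sec}, \ref{l:vir} and \ref{l:obs}}
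\begin{proof}[Proof of Lemma \ref{l:sm}]
Expand $h$ in the functions $e_\pm$, with coefficients $\hat h_\pm$. The first bound in \eqref{gn} follows from $\|h\|_\infty\lesssim\sum_\pm\|\hat h_\pm\|_1$. For the second, use $\|e_\pm^\sharp\|_{Y^1}\lesssim k$ for $k\le1$, and the $H^1$ norm for the part with $k>1$.

As in \cite{Mi}, Plancherel's theorem in the variable $\tau=k^2$ gives \eqref{sm0} and \eqref{sm1}. Here we use $|e_\pm|\lesssim1$, $\|e_\pm^\sharp\|_Y\lesssim\min(k,1)$ and $\|e_\pm^\sharp\|_{Y^1}\lesssim k$.

For sources supported in $t\ge0$, $\cK$ is the Fourier multiplier $\mathcal R(\tau)$ in time; negative times are symmetric. Since $\psi^\sharp=0$, Lemma \ref{l:res} gives the first bound in \eqref{sm2}. The second follows from \eqref{sm1} and Lemma \ref{l:str} by the Christ--Kiselev lemma \cite{ChK}. That lemma allows the truncation to $s<t$ because the time exponents satisfy $4/3<2$.

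Finally, $k^2\la h,e_\pm\ra=\la h',e_\pm'\ra+\la Vh,e_\pm\ra$ shows that $|\la h,e_\pm\ra|\lesssim\la k\ra^{-1}\|h\|_{X^1}$. Plancherel's theorem then gives \eqref{sm3}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:sec}]
Let $g=\la G,\psi\ra$. By Lemma \ref{l:res},
$$\mathcal B:=\int\la\cK G,G\ra dt=\int\beta(\tau)|\hat g(\tau)|^2d\tau+O(\|G\|_{L^2X}^2).$$
As $\tau\to0$, $|\tau|^{1/2}\beta(\tau)$ tends to $i$ from the right and to $1$ from the left. So $(\Re+\delta\Im)\beta\ge\frac\delta2|\tau|^{-1/2}$ near $0$, and (b) follows.

Next, $\|\int e^{itL}P_cG\,dt\|_2^2=2\Im\mathcal B\lesssim\tn G^2$. We apply this to each $1_{I_j}G$. To sum the results we need
$$\sum_j\|1_{I_j}g\|_{\dot H^{-1/4}}^2\lesssim\|g\|_{\dot H^{-1/4}}^2.$$
The dual inequality is $\|\sum1_{I_j}h_j\|_{\dot H^{1/4}}^2\lesssim\sum\|h_j\|_{\dot H^{1/4}}^2$. In the double integral for the left side, the pairs lying in the same $I_j$ contribute $O(\sum\|h_j\|_{\dot H^{1/4}}^2)$. The other pairs contribute at most
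$$C\sum_j\int_{I_j}|h_j|^2\operatorname{dist}(t,\pd I_j)^{-1/2}dt,$$
which has the same bound by the fractional Hardy inequality. This proves the first part of (a).

Thus $e^{itL}\cK G(t)$ is continuous with $2$-variation $O(\tn G)$. By the embedding $V^2\subset U^4$ (see \cite{HHK}), it is a sum of step functions $\sum_j1_{I_j}h_j$ with $\sum\|h_j\|_2^4\le1$, and the coefficients have $\ell^1$ norm $O(\tn G)$. Lemma \ref{l:str}, applied to each step function, gives the bound in $S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:vir}]
For $x\ne0$ we have $|h'|^2+V|h|^2=|\cD h|^2+(\sigma|h|^2)'$. The form
$$\int_{-A}^A(|h'|^2+V|h|^2)-\sigma|h|^2\Big|_{-A}^A$$
has $\psi$ in its kernel. This proves the first statement.

Near $0$ we have $\psi'=\psi'(0)+o(x)$. Hence $\sigma=1/x+o(1)$, $w=x/3+o(x^2)$ and $w'=1/3+o(x)$. Therefore
$$\tfrac12w''+Vw=\tfrac12\theta'-\sigma(w'-w\sigma)$$
is bounded, and $w\in W^{2,1}_{loc}$. For $h\in D(L)$, integration by parts gives
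$$\cQ(h):=\Re\la Lh,Mh\ra=\int\Big(w'|h'|^2+(\tfrac12w''+Vw)\Re(h'\bar h)+\tfrac12Vw'|h|^2\Big)dx.$$
This form is bounded on $H^1$. So the formula for $\frac d{dt}\cV$, which is immediate for data and sources in $D(L)$, extends by density.

For $x\neq0$ the integrand equals
$$w'|\cD h|^2+\tfrac12\theta'\Re(\bar h\,\cD h)+\tfrac12(\Xi|h|^2)',\qquad \Xi=\sigma(\theta-w\sigma).$$
We use this expression for $|x|>A$. What remains is the integral over $[-A,A]$ minus $\frac12\Xi|h|^2\big|_{-A}^A$, which is a bounded form on $H^1(-A,A)$. Its polarization with $\psi$ is
$$\tfrac12\int_{-A}^A(\Xi\psi h)'-\tfrac12\Xi\psi h\Big|_{-A}^A.$$
This vanishes because $\Xi\psi$ is continuous at $0$. Hence the form is $O([h]^2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:obs}]
If the lemma fails for $B=n$ and all $n$, there are $\tau_n$ and $h_n$ with $[h_n]=1$,
$$\|e^{-|x|/n}\cD h_n\|_{L^2(|x|>A)}\le1/\delta,\qquad g_n:=(L-\tau_n)h_n\to0\ \text{ in }L^2_{loc}.$$
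Then $h_n^\sharp$ is bounded in $H^1_{loc}$, and $|h_n^\sharp|\lesssim\la x\ra^{1/2}e^{|x|/n}$. Also $\tau_nc(h_n)=\la h_n^\sharp,L\varphi\ra-\la g_n,\varphi\ra$ is bounded. We pass to subsequences freely.

Suppose first that $|\tau_n|\to\infty$. Then $c(h_n)\to0$. Testing the equation with $\chi^2h_n$, for $\chi\in C_c^\infty$, shows that $h_n\to0$ locally uniformly and that
$$\int\chi^2(|h_n'|^2-\tau_n|h_n|^2)\to0.$$
If $\tau_n\to-\infty$, this contradicts $[h_n]=1$. If $\tau_n\to+\infty$, the function $\rho_n=(|h_n'|^2+\tau_n|h_n|^2)^{1/2}$ satisfies $|\rho_n'|\le|Vh_n|+|g_n|$. So it tends locally uniformly to a constant $\rho$, and $\rho>0$ because $[h_n]=1$. The bound on $\cD h_n$ then gives $\rho^2\int\chi^2\le2\delta^{-2}$ for every $\chi$ with $|\chi|\le1$ supported in $|x|>A$. This is impossible.

Now let $\tau_n\to\tau\in\R$. By the equation, $h_n^\sharp\to h$ in $H^1_{loc}$, where $(L-\tau)h=d\psi$ for some $d\in\C$. Moreover $[h]=1$, $c(h)=0$, $\la h,\phi\ra=0$ and $\cD h\in L^2(|x|>A)$.

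If $\tau=0$, then $(\psi h'-\psi'h)'=-d\psi^2$. Square integrability at infinity forces $d=0$ and $h\in\C\psi$. If $\tau\ne0$, then $\tilde h=h+d\psi/\tau$ solves $L\tilde h=\tau\tilde h$, and $\cD\tilde h$ is square integrable at infinity. The asymptotics of solutions at $\pm\infty$ show that $\tilde h\in L^2$. Since $\tilde h\perp\phi$, we get $\tilde h=0$, and again $h\in\C\psi$. In both cases $c(h)=0$ gives $h=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, 2003.
\bibitem{Ch} G. Chen, Long-time dynamics of small solutions to 1d cubic nonlinear Schr\"odinger equations with a trapping potential, arXiv:2106.10106.
\bibitem{CHS} X. Chen, J. Holmer and S. Shen, A counterexample to fixed-profile soliton resolution for the three-dimensional quintic wave equation, arXiv:2611.17291.
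\bibitem{ChK} M. Christ and A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001).
\bibitem{CM} S. Cuccagna and M. Maeda, On small energy solutions of the nonlinear Schr\"odinger equation in 1D with a generic trapping potential with a single eigenvalue, arXiv:2409.20191.
\bibitem{DT} P. Deift and E. Trubowitz, Inverse scattering on the line, Comm. Pure Appl. Math. 32 (1979).
\bibitem{EKMT} I. Egorova, E. Kopylova, V. Marchenko and G. Teschl, Dispersion estimates for one-dimensional Schr\"odinger and Klein--Gordon equations revisited, Russian Math. Surveys 71 (2016).
\bibitem{GNT} S. Gustafson, K. Nakanishi and T.-P. Tsai, Asymptotic stability and completeness in the energy space for nonlinear Schr\"odinger equations with small solitary waves, Int. Math. Res. Not. (2004).
\bibitem{HHK} M. Hadac, S. Herr and H. Koch, Well-posedness and scattering for the KP-II equation in a critical space, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
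\bibitem{JN} A. Jensen and S. Nakamura, Mapping properties of functions of Schr\"odinger operators between $L^p$-spaces and Besov spaces, Adv. Stud. Pure Math. 23 (1994).
\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998).
\bibitem{Kl} M. Klaus, Low-energy behaviour of the scattering matrix for the Schr\"odinger equation on the line, Inverse Problems 4 (1988).
\bibitem{KMM} M. Kowalczyk, Y. Martel and C. Mu\~noz, Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes, J. Eur. Math. Soc. 24 (2022).
\bibitem{LS} B. Liu and A. Soffer, The large time asymptotics of nonlinear multichannel Schr\"odinger equations, arXiv:2501.07732.
\bibitem{MM} Y. Martel and F. Merle, Asymptotic stability of solitons for subcritical generalized KdV equations, Arch. Ration. Mech. Anal. 157 (2001).
\bibitem{MMS} S. Masaki, J. Murphy and J. Segata, Stability of small solitary waves for the one-dimensional NLS with an attractive delta potential, Anal. PDE 13 (2020).
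\bibitem{Mi} T. Mizumachi, Asymptotic stability of small solitary waves to 1D nonlinear Schr\"odinger equations with potential, J. Math. Kyoto Univ. 48 (2008); arXiv:math/0605031.
\bibitem{Na} K. Nakanishi, Energy scattering for nonlinear Klein--Gordon and Schr\"odinger equations in spatial dimensions 1 and 2, J. Funct. Anal. 169 (1999).
\bibitem{Po} N. Polneau, Long time behavior of small solutions of NLS with non-generic potentials in one dimension, arXiv:2607.01509.
\bibitem{SS} A. Soffer and G. Stewart, Scattering and localized states for defocusing nonlinear Schr\"odinger equations with potential, arXiv:2402.11366.
\bibitem{SW} A. Soffer and M. I. Weinstein, Multichannel nonlinear scattering for nonintegrable equations, Comm. Math. Phys. 133 (1990).
\bibitem{SWu} A. Soffer and X. Wu, On the existence of self-similar solutions for some nonlinear Schr\"odinger equations, preprint.
\bibitem{Tao} T. Tao, On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation, Dyn. Partial Differ. Equ. 1 (2004).
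\end{thebibliography}
\end{document}
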